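\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{Non-Gibbs stationary measures for translation invariant Glauber dynamics via linear response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} We construct a translation invariant, absolutely summable interaction $\Phi$ for $\pm1$ spins on $\Z^d$, $d\geq 1$, which has the following properties at every inverse temperature $0<\beta\leq 1$. There is exactly one Gibbs measure, and the heat-bath Glauber dynamics is a well defined Feller process, reversible for that measure. Nevertheless, the dynamics has time-periodic laws of every period $T\leq 2\pi$ and infinitely many stationary measures which are not Gibbs. The norm of $\Phi$ can be taken arbitrarily small. Thus, for absolutely summable interactions, detailed balance does not force stationary measures to be Gibbs, and uniqueness of the Gibbs measure does not imply ergodicity, even in dimension one and at high temperature. The interaction has infinite range. Its Dobrushin--Liggett sum, whose convergence would imply ergodicity at high temperature, can be made to diverge arbitrarily slowly.

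\section{Introduction}

The aim of this paper is to show that a translation invariant spin dynamics which satisfies detailed balance can stay away from equilibrium forever. We work with the standard Banach space of translation invariant interactions $\Phi=(\Phi_X)$ for which
\[
\|\Phi\|:=\sum_{X\ni 0}\|\Phi_X\|_\infty<\infty ,
\]
and with the heat-bath Glauber dynamics, in which every spin is resampled at rate one from its conditional Gibbs distribution.

The reversible measures of this dynamics are the Gibbs measures. Whether there can be other stationary measures is an old question. It appears in Liggett's book \cite[Problem IV.7.1]{Lig}, and van Enter, Fern\'andez and Sokal \cite[Section 4.5]{EFS} record the expectation that detailed balance always excludes them. Holley \cite{Ho71} proved, for finite range, that \emph{translation invariant} stationary measures are Gibbs; see \cite{HiSh,Ku,JKu19} for extensions. Holley and Stroock \cite{HS77} treated all stationary measures when the range is finite and $d\leq 2$. Jahnel and K\"oppl \cite{JKo} extended this to sufficiently rapidly decaying dependence, still for $d\leq2$, and also excluded time-periodic laws. Marcovici and Taati \cite{MT} proved ergodicity in all dimensions for finite range dynamics with positive rates which preserve a product measure, and they restate the general problem of convergence to the set of Gibbs measures. Time-periodic laws were constructed in \cite{JKu14,JKo2}, but for dynamics which are not reversible. To our knowledge, no translation invariant Glauber dynamics with finitely many spin values on $\Z^d$ was known to have a non-Gibbs stationary measure or a periodic law.

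Our main result is Theorem \ref{main}. It provides one interaction on $\Z$, of arbitrarily small norm, such that for all $0<\beta\leq1$ the Gibbs measure is unique, while the dynamics has periodic laws and infinitely many mutually singular stationary measures. Corollary \ref{higher} transfers this to every dimension. So the question has a negative answer in the space of absolutely summable interactions.

We do not settle the case of translation invariant interactions of finite range in dimension $d\geq3$. Our interaction has infinite range, and its rates do not satisfy Liggett's Lipschitz condition. The latter is unavoidable for an example which works at all high temperatures, and the condition fails by an arbitrarily small margin (see Remark \ref{sharp}). For this reason, existence and uniqueness of the dynamics are part of what we prove.

The mechanism is that of a weighted backward shift. The linear system $\dot x_n=-x_n+Kx_{n+1}$ has periodic solutions when $K>1$, each coordinate being driven by the next one. In our model, $x_n$ is the weak overlap of the configuration with a long random word of length $L_n$, where $L_1\ll L_2\ll\cdots$. Wherever word $n+1$ is detected, the interaction writes word $n$ at the same place, and the reaction on the longer word is negligible. The observable which is read differs from the one which is written. The two are almost uncorrelated in equilibrium, but they are correlated under an oscillating field. Hence oscillations travel down the scales and static signals do not, which keeps the Gibbs measure unique.

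Passing information through a rapidly increasing sequence of scales is an idea of Bramson and Kalikow \cite{BK}, and overlaps with random patterns are the order parameters of Hopfield's model \cite{Hop}. We also use the classical fluctuation--dissipation relation and the ergodic theorem of Holley and Stroock for one-dimensional models \cite{HS89}. A different high temperature pathology of this space of interactions, the failure of analyticity, is due to Dobrushin and Martirosyan \cite{DM}.

Section \ref{prelim} contains the definitions and the facts we need on finite range dynamics. In Section \ref{line} we construct the interaction on $\Z$ and prove the main result. Section \ref{ext} deals with higher dimensions. The Appendix (Section \ref{app}) contains the proof that the dynamics is well defined.

\section{Preliminaries}\label{prelim}

Let $\Omega=\{-1,1\}^{\Z}$. Intervals are intervals of integers, and their length is their cardinality. We write $\sigma^x$ for $\sigma$ flipped at $x$, and $\nabla_x\varphi(\sigma)=\varphi(\sigma^x)-\varphi(\sigma)$. A function is \emph{local} if it depends on finitely many spins.

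An \emph{interaction} is a translation invariant family of real functions $\Phi_X$, indexed by the finite sets $X\subset\Z$, such that $\Phi_X$ depends only on the spins in $X$ and $\|\Phi\|<\infty$. Its \emph{local field} is
\[
h^\Phi_x(\sigma)=\frac{\sigma_x}{2}\sum_{X\ni x}\nabla_x\Phi_X(\sigma).
\]
This function is continuous, independent of $\sigma_x$ and bounded by $\|\Phi\|$. Throughout, $0<\beta\leq 1$. A probability $\mu$ is a \emph{Gibbs measure} for $\beta\Phi$ if the conditional mean of each $\sigma_x$, given the other spins, is $\tanh\beta h_x^\Phi$. Such measures always exist (see \cite{Geo}). The heat-bath generator is
\[
\LL^\Phi\varphi=\sum_x \tfrac12\bigl(1-\sigma_x\tanh\beta h^\Phi_x\bigr)\nabla_x\varphi .
\]
If $\mu$ is Gibbs, then $\mu(\LL^\Phi\varphi)=0$ for every continuous $\varphi$ with $\sum_x\|\nabla_x\varphi\|_\infty<\infty$, because each summand has mean zero.

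We realize all processes on independent rate one Poisson clocks, one for each site. Their rings carry independent marks, uniform on $[-1,1]$, and initial configurations are independent of the clocks. An adapted right-continuous process $\sigma(t)$ is \emph{driven at $x$} by a predictable field $H_x(t)$ if $\sigma_x$ is updated only at the rings of its clock, where it becomes $+1$ if the mark is below $\tanh\beta H_x(t)$, and $-1$ otherwise. Fields which depend on the configuration are evaluated at $\sigma(t-)$. When no site is mentioned, we mean all sites.

Suppose that $\sigma,\sigma'$ start from the same configuration, and let $p_x(t)$ be the probability that they differ at $x$ at some time in $[0,t]$. If they are driven at $x$ by $H_x$ and $H'_x$, then
\begin{equation}\label{coupling}
p_x(t)\leq\int_0^t\E|H_x(s)-H'_x(s)|\,ds .
\end{equation}

We will use the two observables
\[
f_x=\sigma_x+\sigma_x\sigma_{x+1},\qquad g_x=\sigma_x-\sigma_x\sigma_{x+1}.
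\]
For a real sequence $b$, the energy $-\sum_y b_yf_y$ has the local field
\[
D[b]_x=b_x(1+\sigma_{x+1})+b_{x-1}\sigma_{x-1},\qquad |D[b]_x|\leq 2|b_x|+|b_{x-1}| .
\]

Now let $\Psi$ be an interaction of finite range, with semigroup $P_t=P_t^\Psi$. Set
\begin{equation}\label{gamma}
\gamma(y)=\|\nabla_yh_0^\Psi\|_\infty+1_{\{|y|=1\}},\qquad M(\Psi)=\sum_y\gamma(y).
\end{equation}
If $|b_y|\leq1/2$ for all $y$, a flip at $x+y$ changes $h^\Psi_x+D[b]_x$ by at most $\gamma(y)$. The usual bound on the speed of propagation (see \cite[Chapter I]{Lig}) gives a constant $v=v(\Psi)$ such that, for local $\varphi$,
\begin{equation}\label{speed}
\|\nabla_xP_t\varphi\|_\infty\leq C_\varphi e^{vt-|x|}.
\end{equation}
Likewise, let $\xi$ be driven by $h^\Psi+D[b(t)]$, with $b(t)$ deterministic and bounded by $1/2$. Then, outside an event of probability $e^{vt-\ell}$, the spin $\xi_x(t)$ agrees with the one computed from the initial spins and the clocks in $[x-\ell,x+\ell]$, with all other spins fixed to $+1$.

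The next lemma is a weak form of the theorem of Holley and Stroock \cite{HS89}. Since we need constants which do not depend on $\beta$, we recall the argument in the Appendix.

\begin{lemma}\label{HS}
If $\Psi$ has finite range, then $\beta\Psi$ has a unique Gibbs measure $\mu^\Psi$. For each local $\varphi$ there are a constant $C_\varphi$ and a function $B_\varphi$, both independent of $\beta$, such that
\[
\|P_t\varphi-\mu^\Psi(\varphi)\|_\infty\leq C_\varphi e^{-\sqrt t},\quad
\|\nabla_xP_t\varphi\|_\infty\leq B_\varphi(x,t),\quad
\sum_x\int_0^\infty B_\varphi(x,t)\,dt<\infty .
\]
\end{lemma}

\section{A non-ergodicity theorem on the line}\label{line}

We begin with the response of a finite range system to a weak oscillating field. Let $\Psi$ have finite range, and abbreviate $\mu=\mu^\Psi$ and $\LL=\LL^\Psi$. For $\varphi\in\{f,g\}$ and $\omega\geq0$, define
\[
\chi^\varphi_\omega(x)=-\int_0^\infty e^{-i\omega s}\,\mu\bigl(f_0\,\LL P_s\varphi_x\bigr)\,ds .
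\]
The point of items b) and c) below is that they hold whatever the range of $\Psi$.

\begin{lemma}\label{response}
Assume that $\Psi$ has finite range and $\|\Psi\|\leq10^{-3}$.
\begin{enumerate}[a)]
\item The sequence $|\chi^\varphi_\omega|$ has a summable majorant independent of $\beta$ and $\omega$. Let $\xi$ be driven by $h^\Psi+D[b(t)]$, where $b_y(t)=J\re(c_ye^{i\omega t})$ and $|c_y|\leq1$, and let $\tau=1/J$. Then, as $J\to0$,
\[
\E\,\varphi_x(\xi(\tau))=\mu(\varphi_0)+\beta J\sum_y\re\bigl(c_ye^{i\omega\tau}\chi^\varphi_\omega(x-y)\bigr)+o(J),
\]
uniformly in $\beta$, $\omega$, $x$, $(c_y)$ and $\xi(0)$.
\item If $\omega\geq1$, then
$\displaystyle |\chi^g_\omega(0)|-\sup_{x\neq0}|\chi^g_\omega(x)|-\tfrac1{10}\sup_x|\chi^f_\omega(x)|\geq\frac1{8\omega}$.
\item For $\omega=0$ we have $\sup_x|\chi^g_0(x)|\leq\frac1{10}|\chi^f_0(0)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent\textit{Part a)} Let $\LL_b$ be the generator with field $h^\Psi+D[b]$, and let $K_y$ be its derivative with respect to $b_y$ at $b=0$. Then
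\[
|K_yu|\leq\beta\bigl(\|\nabla_yu\|_\infty+\|\nabla_{y+1}u\|_\infty\bigr),
\]
and, if $\sup_y|b_y|\leq J$,
\[
(\LL_b-\LL)u=\sum_yb_yK_yu+O\Bigl(J^2\sum_x\|\nabla_xu\|_\infty\Bigr).
\]
If $b$ is supported at $y$, the measure $e^{\beta b_yf_y}\mu$ is a multiple of a Gibbs measure for the perturbed field. Hence $\mu(e^{\beta b_yf_y}\LL_bu)=0$, and differentiation gives
\begin{equation}\label{FDT}
\mu(K_yu)=-\beta\,\mu(f_y\,\LL u).
\end{equation}
Together with Lemma \ref{HS} and translation invariance, this gives the summable majorant.

For the expansion we may take $x=0$. For any local $u$, Duhamel's formula reads
\begin{equation}\label{duhamel}
\E\,u(\xi(t))-P_tu(\xi(0))=\int_0^t\E\bigl[(\LL_{b(t-s)}-\LL)P_su\,(\xi(t-s))\bigr]ds .
\end{equation}
By Lemma \ref{HS}, it follows that $|\E\,u(\xi(t))-\mu(u)|\leq C_u(J+e^{-\sqrt t})$. Fix $y$ and $s$. By \eqref{speed}, the functions $K_yP_s\varphi_0$, $0<\beta\leq1$, form a bounded equicontinuous family. Therefore
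\[
\E\,K_yP_s\varphi_0(\xi(\tau-s))-\mu(K_yP_s\varphi_0)\longrightarrow0\qquad(J\to0),
\]
uniformly in all the other data. Now use \eqref{duhamel} with $u=\varphi_0$ and $t=\tau$, and note that $e^{-\sqrt\tau}=o(J)$. Dominated convergence in $(y,s)$ yields
\[
\E\,\varphi_0(\xi(\tau))-\mu(\varphi_0)=\sum_y\int_0^\infty b_y(\tau-s)\,\mu(K_yP_s\varphi_0)\,ds+o(J).
\]
By \eqref{FDT}, this is the assertion.

\smallskip
\noindent\textit{Part b)} Put $\epsilon=10^{-3}$. Conditioning on all spins but one shows that every nonempty product of distinct spins has $\mu$-mean at most $\epsilon$ in absolute value. Moreover,
\[
\|(\LL+1)\sigma_0\|_\infty\leq\epsilon,\qquad\|(\LL+2)\sigma_0\sigma_1\|_\infty\leq2\epsilon .
\]
As $P_t$ is self-adjoint on $L^2(\mu)$, we have $\chi^\varphi_\omega(x)=\mu(\varphi_x\,q(-\LL)f_0)$, where $q(\lambda)=\lambda/(\lambda+i\omega)$. The function $q$ is $\omega^{-1}$-Lipschitz on $[0,\infty)$, so the spectral theorem gives
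\[
\|q(-\LL)f_0-q(1)\sigma_0-q(2)\sigma_0\sigma_1\|_{L^2(\mu)}\leq3\epsilon/\omega .
\]
Since $|\varphi_x|\leq2$ and $|q(1)|+|q(2)|\leq3/\omega$, the numbers $\chi^f_\omega(x)$ and $\chi^g_\omega(x)$ are within $12\epsilon/\omega$ of $(q(1)+q(2))1_{\{x=0\}}$ and $(q(1)-q(2))1_{\{x=0\}}$, respectively. With $Q=(1+i\omega)(2+i\omega)$,
\[
q(1)+q(2)=\frac{4+3i\omega}{Q},\qquad q(1)-q(2)=\frac{-i\omega}{Q}.
\]
For $\omega\geq1$ we have $|4+3i\omega|\leq5\omega$ and $|Q|\leq\sqrt{10}\,\omega^2$. Thus the left side of b) is at least $(\frac1{2\sqrt{10}}-26\epsilon)/\omega\geq1/(8\omega)$.

\smallskip
\noindent\textit{Part c)} Here $\chi^\varphi_0(x)$ is the covariance of $f_0$ and $\varphi_x$. Expanding into products of spins gives $|\chi^g_0(x)|\leq5\epsilon$, because the two constant terms in $f_0g_0$ cancel. In the same way, $\chi^f_0(0)\geq1$.
\end{proof}

We now introduce the patterns which carry the signal, and the rule which detects them.

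\begin{definition}
A \emph{key} of length $L$ is a sequence $\zeta$ with $\zeta_x\in\{\pm1,\pm i\}$ for $0\leq x<L$ and $\zeta_x=0$ otherwise, such that the sums
\[
\sum_x\zeta_x,\qquad\sum_x\zeta_x\zeta_{x+y}\quad(y\in\Z),\qquad\sum_x\zeta_x\overline{\zeta}_{x+y}\quad(y\neq0)
\]
have modulus at most $L^{2/3}$. The \emph{overlaps} of $\sigma$ with the key placed at $z$ are
\[
F_z(\sigma)=\frac1L\sum_x\zeta_{x-z}f_x(\sigma),\qquad G_z(\sigma)=\frac1L\sum_x\zeta_{x-z}g_x(\sigma).
\]
\end{definition}

Keys exist for all large $L$. Indeed, if the letters are independent and uniform, each of the $O(L)$ nontrivial sums has mean zero. By the bounded differences inequality, its modulus exceeds $L^{2/3}$ with probability at most $4e^{-cL^{1/3}}$. Note also that one spin flip changes an overlap by at most $8/L$.

\begin{definition}
Given $L$ and a threshold $\theta>0$, the \emph{gate} of two complex sequences $F,G$ is
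\[
\Gamma_z(F,G)=\sgn(G_z)\min\Bigl\{1,\ \frac1\theta\Bigl(|G_z|-\max_{0<|y-z|<L}|G_y|-\frac1{10}\max_{|y-z|<L}|F_y|\Bigr)_+\Bigr\},
\]
where $\sgn w=w/|w|$ and $\sgn0=0$. We write $a_z(\sigma)=\Gamma_z(F(\sigma),G(\sigma))$.
\end{definition}

We will use two properties of the gate. First, it is \emph{exclusive}: an interval of length $L$ contains at most one $z$ with $\Gamma_z\neq0$. Second, let $I$ be an interval of length $L$, and suppose that $F,G$ differ from $F',G'$ by at most $\Delta$ at all points at distance less than $L$ from $I$. Then
\begin{equation}\label{lip}
\sum_{z\in I}|\Gamma_z(F,G)-\Gamma_z(F',G')|\leq10\Delta/\theta .
\end{equation}
Indeed, at most two summands are nonzero. In each of them the moduli differ by at most $3\Delta/\theta$. The change of phase contributes at most $2\Delta/\theta$, since $|\Gamma_z|\leq|G_z|/\theta$.

The next proposition says that the gate transmits an oscillating signal and blocks a static one. It is essential that the tolerance $\rho$ does not depend on $L$.

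\begin{proposition}\label{transmit}
Let $\Psi$ have finite range with $\|\Psi\|\leq10^{-3}$, and let $k\in\mathbb N$ and $\delta>0$. For every sufficiently small $J>0$ there is $\rho>0$ such that the following holds for all large $L$ and every key $\zeta$ of length $L$. Put
\[
\theta=\frac{J}{16k^2},\qquad\tau=\frac1J,\qquad\Lambda=[-3L,3L].
\]
Let $1/k\leq\beta\leq1$, $|A|\leq1$, $z_0\in\Z$ and $b_x(t)=J\re(Ae^{i\omega t}\,\overline\zeta_{x-z_0})$. Let $\sigma(t)$ be any process which is driven at the sites of $\Lambda$ by $h^\Psi+D[b(t)]+r(t)$, where
\[
\frac1{|\Lambda|}\sum_{x\in\Lambda}\E|r_x(t)|\leq\rho\qquad(0\leq t\leq\tau).
\]
\begin{enumerate}[a)]
\item If $1\leq\omega\leq k$, $|A|=1$ and $z_0=0$, then
\[
\E\sum_{|z|<L}\bigl|a_z(\sigma(\tau))-1_{\{z=0\}}Ae^{i\omega\tau}\sgn\chi^g_\omega(0)\bigr|\leq\delta .
\]
\item If $\omega=0$, then $\E\sum_{|z|<L}|a_z(\sigma(\tau))|\leq\delta$.
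\end{enumerate}
\end{proposition}

\begin{proof}
Define
\[
F^\circ_z=\tfrac12\beta JAe^{i\omega\tau}\chi^f_\omega(z-z_0),\qquad G^\circ_z=\tfrac12\beta JAe^{i\omega\tau}\chi^g_\omega(z-z_0).
\]
Let $\Delta$ be the largest of the numbers $|F_z(\sigma(\tau))-F_z^\circ|$ and $|G_z(\sigma(\tau))-G_z^\circ|$ with $|z|<2L$. These overlaps involve only spins in $\Lambda$. We show that $\E\Delta\leq\delta\theta/40$ by comparison with the process $\xi$ which starts at $\sigma(0)$ and is driven by $h^\Psi+D[b(t)]$ at all sites.

First condition on $\sigma(0)$, and apply Lemma \ref{response} a) with $c_y=A\overline\zeta_{y-z_0}$. Write $\re w=(w+\overline w)/2$ and use the definition of a key. It follows that the means of $F_z(\xi(\tau))$ and $G_z(\xi(\tau))$ differ from $F_z^\circ$ and $G_z^\circ$ by $o(J)+O(L^{-1/3})$, uniformly in $z$. Since $\theta$ is a fixed multiple of $J$, the term $o(J)$ is at most $\delta\theta/200$ for all small $J$. Fix such a $J$.

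Next, replace each $\xi_x(\tau)$ by its approximation computed in $[x-\ell,x+\ell]$. The expected maximal change of the overlaps is $O(e^{v\tau-\ell})$. After this replacement, the clock of one site affects an overlap by $O(\ell/L)$. By the bounded differences inequality and a union bound over the $O(L)$ overlaps, the expected maximal deviation of the overlaps of $\xi(\tau)$ from their means is
\[
O\bigl(e^{v\tau-\ell}+\ell\sqrt{(\log L)/L}\bigr).
\]
This tends to zero as $L\to\infty$ if $\ell=\lceil\log L\rceil$.

Finally, \eqref{coupling} applied to $\sigma$ and $\xi$ gives, for $x\in\Lambda$,
\[
p_x(t)\leq\int_0^t\Bigl(\sum_y\gamma(y)p_{x+y}(s)+\E|r_x(s)|\Bigr)ds .
\]
Sum over $\Lambda$, and use $p_y\leq1$ at the boundedly many relevant sites outside $\Lambda$. Gronwall's inequality gives
\[
\frac1{|\Lambda|}\sum_{x\in\Lambda}p_x(\tau)\leq\tau e^{M(\Psi)\tau}\bigl(\rho+O(1/L)\bigr).
\]
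The expected maximal difference between the overlaps of $\sigma(\tau)$ and $\xi(\tau)$ is at most $56$ times this. Choosing $\rho$ small and then $L$ large, we obtain $\E\Delta\leq\delta\theta/40$.

By \eqref{lip}, it follows that $\E\sum_{|z|<L}|a_z(\sigma(\tau))-\Gamma_z(F^\circ,G^\circ)|\leq\delta/2$. In case a), we have $\beta J/(16\omega)\geq\theta$, so Lemma \ref{response} b) gives $\Gamma_0(F^\circ,G^\circ)=\sgn G^\circ_0$. The other terms vanish by exclusivity. In case b), Lemma \ref{response} c) gives $\Gamma_z(F^\circ,G^\circ)=0$ whenever $|z-z_0|<L$. The remaining terms add up to at most $(J/\theta)\sum_{|y|\geq L}|\chi_0^g(y)|$, which is below $\delta/2$ for large $L$.
\end{proof}

The external field in Proposition \ref{transmit} will be produced by the spins themselves. Let $\zeta$ be a key of length $L$, and let $a'$ be the gate of a much longer key $\zeta'$, with length $L'$ and threshold $\theta'$. For $0<J\leq1/2$, put
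\begin{equation}\label{b}
b_x(\sigma)=J\sum_z\re\bigl(a'_z(\sigma)\,\overline\zeta_{x-z}\bigr).
\end{equation}
By exclusivity, $|b_x|\leq J$. By \eqref{lip}, for $y\in\{x-1,x\}$,
\begin{equation}\label{blip}
|b_y(\sigma)-b_y(\sigma')|\leq\frac{80J}{\theta'L'}\,\#\{u:|u-x|\leq2L',\ \sigma_u\neq\sigma'_u\}.
\end{equation}
We want an interaction of norm $O(J)$ whose local field is close to $D[b(\sigma)]$. The terms $-b_xf_x$ themselves depend on too many spins, so we evaluate the gate on random samples.

\begin{lemma}\label{relay}
Fix $\zeta$, $L$, $J$, $\theta'$ and $\eta>0$. There is a constant $C$ such that, for all large $L'$ and every key $\zeta'$ of length $L'$, there is a finite range interaction $\Phi$ with the following properties.
\begin{enumerate}[a)]
\item $\|\Phi\|\leq5J$.
\item $|h^\Phi_x(\sigma)-D[b(\sigma)]_x|\leq\eta$ for all $x$ and $\sigma$.
\item $\sum_{x\in I}|h_x^\Phi(\sigma)|\leq\eta|I|$ for all $\sigma$ and all intervals with $|I|\geq L'$.
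\item $\|\nabla_yh^\Phi_0\|_\infty\leq C/L'$ for $|y|\geq2$, and it vanishes for $|y|>4L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\lceil(L')^{1/4}\rceil$. For $w\in\Z$, let $Y_1,\dots,Y_s$ be independent and uniform on $w+[-L',3L')$, and let $S=\bigcup_j\{Y_j,Y_j+1\}$. In this proof $\E$ refers only to this sample. For $z\in w+(-L',2L')$, the averages
\[
\widehat F_z=\frac4s\sum_{j=1}^s\zeta'_{Y_j-z}f_{Y_j},\qquad\widehat G_z=\frac4s\sum_{j=1}^s\zeta'_{Y_j-z}g_{Y_j}
\]
are unbiased estimators of the overlaps with $\zeta'$, and they depend only on the spins in $S$. Set
\[
\widehat b^{\,w}_x=J\sum_{w\leq z<w+L'}\re\bigl(\Gamma_z(\widehat F,\widehat G)\,\overline\zeta_{x-z}\bigr),\qquad U^w=-\sum_x\widehat b^{\,w}_xf_x ,
\]
where the gate has parameters $L',\theta'$. By exclusivity, $|\widehat b^{\,w}_x|\leq J$, and $\widehat b^{\,w}$ is supported on a subinterval of length $L$ of $[w,w+L'+L)$. In particular $|U^w|\leq2JL$. We define $\Phi$ so that its formal Hamiltonian is $\frac1{L'}\sum_w\E\,U^w$.

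\smallskip
\noindent\textit{Part a)} Split $U^w$ into $L$ pieces according to the residue of $x-w$ modulo $L$. In every configuration a piece has at most one nonzero summand, so it is bounded by $2J$. It depends only on $S$ and on the pairs $\{x,x+1\}$ with $x\in[w,w+L'+L)$ in its residue class. This is a set of at most $2s+2L'/L+4$ sites. We assign the piece to this set, with weight $1/L'$ times the probability of the sample. This defines a translation invariant interaction of range at most $4L'$. A set $X$ has $|X|$ translates containing $0$, so
\[
\|\Phi\|\leq L\cdot\frac{2J}{L'}\Bigl(2s+\frac{2L'}L+4\Bigr)=4J+o(1)\qquad(L'\to\infty).
\]

\smallskip
\noindent\textit{Part b)} If $x\notin S$, the local field of $U^w$ at $x$ equals $D[\widehat b^{\,w}]_x$. Otherwise the two differ by at most $5JL$. Since $\sum_w\PP(x\in S)\leq2s$,
\[
\Bigl|h^\Phi_x-D\Bigl[\frac1{L'}\sum_w\E\,\widehat b^{\,w}\Bigr]_x\Bigr|\leq\frac{10JLs}{L'}=o(1).
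\]
Let $b^w$ be defined like $\widehat b^{\,w}$, but with the true overlaps. Then $b=\frac1{L'}\sum_wb^w$, and at most $2L'$ values of $w$ contribute at a given site. By Hoeffding's inequality and a union bound, the expected maximal error of the estimators is $O(\sqrt{(\log L')/s})=o(1)$, uniformly in $\sigma$. By \eqref{lip}, $\E|\widehat b^{\,w}_x-b^w_x|=o(1)$. So the error in b) tends to zero uniformly.

\smallskip
\noindent\textit{Part c)} By exclusivity, at most $3|I|/L'$ points $z$ with $a'_z\neq0$ contribute to $D[b(\sigma)]$ on $I$. Hence $\sum_{x\in I}|D[b(\sigma)]_x|\leq9JL|I|/L'$, and we use that the error in b) is $o(1)$.

\smallskip
\noindent\textit{Part d)} Let $|y|\geq2$. We bound $\nabla_y\nabla_0U^w$, which is symmetric in $0$ and $y$. It vanishes if neither site is in $S$. Suppose that $y\in S$ and $0\notin S$, and let $N_y$ be the number of $j$ with $y\in\{Y_j,Y_j+1\}$. A flip at $y$ changes the estimators by at most $16N_y/s$, so by \eqref{lip} it changes $D[\widehat b^{\,w}]_0$ by $O(N_y/(s\theta'))$. Moreover $\sum_w\E N_y=2s$. The case $0\in S$, $y\notin S$ is the same. If both sites are in $S$ we use the bound $8JL$, and $\sum_w\PP(0,y\in S)=O(s^2/L')$ because two different sample points are needed. Altogether,
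\[
\|\nabla_yh_0^\Phi\|_\infty=O\Bigl(\frac1{\theta'L'}+\frac{Ls^2}{(L')^2}\Bigr)\leq\frac C{L'} .\qedhere
\]
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $0<\epsilon\leq10^{-3}$, and let $\psi:\mathbb N\to(0,\infty)$ tend to infinity. There is a translation invariant interaction $\Phi$ on $\{-1,1\}^\Z$ with $\|\Phi\|\leq\epsilon$ such that the following holds for every $0<\beta\leq1$.
\begin{enumerate}[a)]
\item For each initial configuration there is a process driven by $h^\Phi$, and it is almost surely unique. It defines a Feller semigroup $(P^\Phi_t)$, whose generator agrees with $\LL^\Phi$ on local functions.
\item There is exactly one Gibbs measure $\mu$ for $\beta\Phi$. It is reversible for $(P_t^\Phi)$.
\item For each $0<T\leq2\pi$ there is a probability $\nu$ such that $t\mapsto\nu P^\Phi_t$ is periodic with least period $T$. The stationary measure $\overline\nu=\frac1T\int_0^T\nu P_t^\Phi\,dt$ is singular with respect to $\mu$, and so is not Gibbs for $\beta\Phi$. Its translates are pairwise singular.
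\item $\sum_{|y|\leq R}\|\nabla_yh^\Phi_0\|_\infty\leq4\epsilon+\psi(R)$ for every $R\in\mathbb N$.
\end{enumerate}
\end{theorem}

\begin{proof}
We construct levels $n=0,1,2,\dots$, each with an amplitude $J_n$ and a key $\zeta^n$ of length $L_n$. For $n\geq1$ there will also be a threshold $\theta_n$ and hence a gate $a^n$. As in \eqref{b}, put
\[
b^n_x(\sigma)=J_{n-1}\sum_z\re\bigl(a^n_z(\sigma)\,\overline{\zeta^{n-1}_{x-z}}\bigr).
\]
Lemma \ref{relay} will provide a corresponding interaction $\Phi^n$, whose local field we denote by $h^n$. Thus $\Phi^n$ reads level $n$ and writes level $n-1$. The interaction of the theorem is $\Phi=\sum_{n\geq1}\Phi^n$. We will have $J_0=\epsilon/10$ and $J_n\leq J_{n-1}/40$, so that
\begin{equation}\label{tail}
\sum_{j>n}\|\Phi^j\|\leq10J_n,\qquad\|\Phi\|\leq\epsilon .
\end{equation}

The levels are grouped into generations. Generation $k\geq1$ consists of the levels $n_k\leq n<n_{k+1}$, and all of them are compared with the same finite range interaction $\Psi_k=\sum_{1\leq n<n_k}\Phi^n$. Start with $L_0=1$, $\zeta^0_0=1$, $\rho_0=1$ and $n_1=1$. Suppose that the levels below $m=n_k$ are defined. Put $M=M(\Psi_k)$ and $K=20000k^2$, and make the following choices in order.
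\begin{enumerate}[i)]
\item Choose $0<\kappa<1$ such that $\kappa ke^{Mk}\leq1/k$ and $\kappa\sum_x\int_0^\infty B_\varphi(x,t)\,dt\leq1/k$ for every product $\varphi$ of spins in $[-k,k]$. Here $B_\varphi$ is given by Lemma \ref{HS} for $\Psi_k$.
\item Choose an integer $N\geq2$ and $0<\alpha<1$ such that
\begin{equation}\label{N}
Ke^{Mk}\Bigl(\alpha ke^{Kk}+21\frac{(Kk)^N}{N!}\Bigr)\leq\frac\kappa2,
\end{equation}
and set $n_{k+1}=m+N$.
\item For $n=m,\dots,m+N-1$ in turn, set $\delta_n=\frac1{100}\min\{\rho_{n-1},\kappa,2^{-n}\}$. Choose $J_n\leq\min\{\delta_n,\alpha J_{n-1}/40\}$ small enough for Proposition \ref{transmit} with the data $(\Psi_k,k,\delta_n)$. Let $\rho_n,\theta_n,\tau_n$ be the resulting constants.
\item Set $\eta=\frac1{100N}\min\{\kappa,\ \alpha J_{m+N-1},\ \rho_{m-1},\dots,\rho_{m+N-1}\}$.
\item For $n=m,\dots,m+N-1$ in turn, choose $L_n\geq2000L_{n-1}/(\eta\theta_n)$ so large that a key $\zeta^n$ exists, that Proposition \ref{transmit} applies, and that Lemma \ref{relay} gives $\Phi^n$ with error $\eta$. We also require
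\begin{equation}\label{slow}
\sum_{2\leq|y|\leq R}\|\nabla_yh^n_0\|_\infty\leq2^{-n}\psi(R)\qquad\text{for all }R .
\end{equation}
This holds for large $L_n$, since the left side is at most $2C\min\{R/L_n,4\}$ and $\psi\to\infty$.
\end{enumerate}
The constants $M,K,\kappa,N,\alpha,\eta$ always refer to the generation under discussion. Write $\Lambda_n=[-3L_n,3L_n]$. If $n$ belongs to generation $k$, then Lemma \ref{relay} c) shows that, in every configuration,
\begin{equation}\label{sparse}
\frac1{|\Lambda_n|}\sum_{x\in\Lambda_n}\ \sum_{j=n_k}^{n}|h^j_x|\leq N\eta\leq\frac{\rho_n}{100}.
\end{equation}
Whether or not $n+1$ belongs to the same generation, we also have
\begin{equation}\label{next}
|h^{n+1}_x-D[b^{n+1}]_x|\leq\frac{\rho_n}{100},\qquad J_{n+1}\leq\delta_{n+1}\leq\frac{\rho_n}{100}.
\end{equation}

\smallskip
\noindent\textit{Part a)} This is proved in the Appendix as a consequence of Lemma \ref{stable}. It is also shown there that $P^{\Psi_k}_t\varphi\to P^\Phi_t\varphi$ uniformly for continuous $\varphi$.

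\smallskip
\noindent\textit{Part b)} Let $\mu$ be any Gibbs measure for $\beta\Phi$. Let $k\geq1/\beta$ and $n=n_k$. Start a process from $\mu$, freeze the spins outside $\Lambda_n$, and drive those in $\Lambda_n$ by $h^\Phi$. This process has law $\mu$ at all times.

The points $z$ which contribute to $D[b^{n+1}]$ on $\Lambda_n$ lie in an interval shorter than $L_{n+1}$. By exclusivity, $D[b^{n+1}(\sigma(0))]$ therefore agrees on $\Lambda_n$ with $D[b]$, where $b_x=J_n\re(A\,\overline{\zeta^n_{x-z_0}})$. Here $|A|\leq1$ and $z_0$ are functions of $\sigma(0)$. At most $7L_n$ spins ever change. So, by \eqref{blip} and v), replacing $b^{n+1}(\sigma(t))$ by $b^{n+1}(\sigma(0))$ changes the field by at most $\eta\leq\rho_n/100$. Combining this with \eqref{tail}, \eqref{sparse} and \eqref{next}, the field on $\Lambda_n$ is $h^{\Psi_k}+D[b]+r$, and the average of $|r_x|$ over $\Lambda_n$ is surely at most $\rho_n$. Proposition \ref{transmit} b), applied conditionally on $\sigma(0)$, gives
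\begin{equation}\label{off}
\mu\Bigl(\sum_{|z|<L_n}|a^n_z|\Bigr)\leq\delta_n\qquad(n=n_k).
\end{equation}
Consequently,
\[
\mu\bigl(|h^\Phi_0-h_0^{\Psi_k}|\bigr)\leq3J_{n-1}\delta_n+\eta+10J_n\leq\kappa .
\]
The translates of $\mu$ are also Gibbs, so the same bound holds at every site. For a product $\varphi$ of spins in $[-k,k]$, we have
\[
\mu(\varphi)-\mu^{\Psi_k}(\varphi)=-\int_0^\infty\mu\bigl(\LL^{\Psi_k}P^{\Psi_k}_t\varphi\bigr)dt=\int_0^\infty\mu\bigl((\LL^\Phi-\LL^{\Psi_k})P^{\Psi_k}_t\varphi\bigr)dt .
\]
By i), this is at most $1/k$ in absolute value. Hence $\mu=\lim_k\mu^{\Psi_k}$, which proves uniqueness. Each $\mu^{\Psi_k}$ is reversible for $(P^{\Psi_k}_t)$, and this property passes to the limit.

\smallskip
\noindent\textit{Part c)} Put $\omega=2\pi/T\geq1$. Fix an integer $k_0\geq\max\{\omega,1/\beta\}$ and let $n_*=n_{k_0}$. Define complex numbers of modulus one by $A_{n_*}=1$ and
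\[
A_n=A_{n+1}\,\sgn\chi^g_\omega(0)\qquad(n\geq n_*),
\]
where $\chi^g_\omega$ is computed for $\beta\Psi_k$ and $k$ is the generation of $n$. Set
\[
c^n_x(t)=J_n\re\bigl(A_{n+1}e^{i\omega t}\,\overline{\zeta^n_x}\bigr),\qquad
E_n(\sigma,t)=\sum_{|z|<L_n}\bigl|a^n_z(\sigma)-1_{\{z=0\}}A_ne^{i\omega t}\bigr| .
\]
For $l\geq n_*$, consider the finite range dynamics with the $T$-periodic field
\[
h^1+\dots+h^l+D[c^l(t)].
\]
Its evolution over one period is a continuous affine map of the compact convex set of probabilities on $\Omega$, so it has a fixed point. Hence this dynamics has a $T$-periodic family of laws $\nu^l_t$. We claim that
\begin{equation}\label{claim}
\nu^l_t\bigl(E_n(\cdot,t)\bigr)\leq\delta_n\qquad\text{for all $t$ and all }n_*\leq n\leq l .
\end{equation}

We argue by descending induction on $n$. Let $k$ be the generation of $n$, and write the field as $h^{\Psi_k}+D[c^n(t)]+r(t)$. If $n=l$, then \eqref{sparse} bounds the average of $|r_x|$ over $\Lambda_n$. If $n<l$, then $r$ has two further parts. The first is $h^{n+1}-D[c^n(t)]$. On $\Lambda_n$ it is at most $\rho_n/100+3J_nE_{n+1}$, by \eqref{next}, so its mean is at most $4\rho_n/100$ by the induction hypothesis. The second is $h^{n+2}+\dots+h^l+D[c^l(t)]$, which is bounded by $10J_{n+1}\leq\rho_n/10$. In both cases Proposition \ref{transmit} a) applies on the time interval $[t-\tau_n,t]$, with $A=A_{n+1}e^{i\omega(t-\tau_n)}$. This proves \eqref{claim}.

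Let $\nu$ be a weak limit of $\nu^l_0$ along a subsequence. By Lemma \ref{stable}, the $l$-th dynamics converges to the one driven by $h^\Phi$, uniformly in the initial configuration. So $\nu^l_t\to\nu P_t^\Phi$ along the same subsequence, for every $t\geq0$. Therefore $\nu P^\Phi_T=\nu$. As $E_n(\cdot,t)$ is local, we also get
\[
\nu P^\Phi_t\bigl(E_n(\cdot,t)\bigr)\leq\delta_n\qquad(n\geq n_*).
\]
In particular $\overline{A_n}\,\nu P^\Phi_t(a^n_0)\to e^{i\omega t}$ as $n\to\infty$, so the least period is $T$.

Since $\sum_n\delta_n<\infty$, we have $|a_z^n|\to1_{\{z=0\}}$ for each $z$, almost surely with respect to $\overline\nu$. Hence the translates of $\overline\nu$ are pairwise singular. On the other hand, \eqref{off} shows that $a_0^{n_k}\to0$ almost surely with respect to $\mu$. Hence $\overline\nu$ and $\mu$ are singular.

\smallskip
\noindent\textit{Part d)} Sum \eqref{slow} over $n$. The sites $y=\pm1$ contribute at most $2\epsilon$ each, and $y=0$ contributes nothing.
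\end{proof}

\begin{remark}\label{sharp}
Item d) cannot be improved. If $\sum_y\|\nabla_yh^\Phi_0\|_\infty<\infty$, then the rates satisfy Liggett's Lipschitz condition, and the dynamics is ergodic for all small $\beta$ by \cite[Theorem I.4.1]{Lig}. Theorem \ref{main} shows that convergence of this sum cannot be replaced by any prescribed rate of divergence, even if the Gibbs measure is known to be unique.
\end{remark}

\section{Extension to higher dimensions}\label{ext}

The definitions of interactions, Gibbs measures and heat-bath dynamics carry over to $\Z^d$ without change. In higher dimensions the periodic laws can be given all the translation symmetries but one. This should be compared with Holley's theorem \cite{Ho71}, which concerns measures invariant in all $d$ directions.

\begin{corollary}\label{higher}
For every $d\geq2$ and $\epsilon>0$ there is a translation invariant interaction on $\{-1,1\}^{\Z^d}$, of norm at most $\epsilon$, such that the following holds for every $0<\beta\leq1$.
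\begin{enumerate}[a)]
\item The heat-bath dynamics is a well defined Feller process, and the Gibbs measure is unique.
\item There are periodic laws of every least period $0<T\leq2\pi$, and non-Gibbs stationary measures, which are invariant under the translations in $\{0\}\times\Z^{d-1}$.
\item For any family $(T_j)_{j\in\Z^{d-1}}$ in $(0,2\pi]$, there is a compact invariant set of probabilities on which the dynamics is conjugate to the flow $(t_j)\mapsto(t_j+t)$ on the infinite torus $\prod_j\mathbb R/T_j\Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Place a copy of the interaction of Theorem \ref{main} on each line $\Z\times\{j\}$, $j\in\Z^{d-1}$. The norm is unchanged, and the lines evolve independently. Under any Gibbs measure, the conditional law of one line given all the others is almost surely Gibbs for $\beta\Phi$, and hence equals $\mu$. So the product of copies of $\mu$ is the only Gibbs measure. This proves a).

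Let $\nu^{(T)}$ be the measure in item c) of Theorem \ref{main}. The map
\[
(t_j)_j\longmapsto\bigotimes_j\nu^{(T_j)}P^\Phi_{t_j}
\]
is continuous and injective on the torus, and it intertwines the two flows. This proves c). For b), take $T_j=T$ and $t_j=t$ for all $j$. The time average of this orbit is stationary, and its marginal on each line is $\overline\nu\neq\mu$.
\end{proof}

\section{Appendix}\label{app}

Here we prove item a) of Theorem \ref{main} and recall the proof of Lemma \ref{HS}. For rates which are merely continuous, the generator need not determine the process (see \cite[Chapter I]{Lig}), since information might come in from infinity in finite time. The long generations prevent this. The factor $1/N!$ in \eqref{N} expresses that a discrepancy needs a long time to cross the $N$ levels of a generation.

\begin{lemma}\label{stable}
Let $k\geq1$ and $m'=n_{k+1}-1$. Suppose that $\sigma$ and $\sigma'$ start from the same configuration and are driven by $h^{\Psi_{k+1}}+r$ and $h^{\Psi_{k+1}}+r'$, where $|r_x(t)|,|r'_x(t)|\leq10J_{m'}$. Then $\sup_xp_x(k)\leq1/k$.
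\end{lemma}

\begin{proof}
Let $m=n_k$. For $m\leq n\leq m'$, define
\[
u_n(t)=\frac1{J_n}\,\sup_{I}\frac1{L_n}\sum_{x\in I}p_x(t),
\]
where $I$ runs over the intervals of length $L_n$. The window in \eqref{blip} is covered by five such intervals, and $\theta_n=J_n/(16k^2)$. Since $3\cdot80\cdot5\cdot16k^2\leq K$, it follows from \eqref{gamma} and \eqref{blip} that the values of $h_x^{\Psi_k}+D[b^n]_x$ at $\sigma(t)$ and $\sigma'(t)$ differ in mean by at most
\begin{equation}\label{diff}
\sum_y\gamma(y)p_{x+y}(t)+KJ_{n-1}u_n(t).
\end{equation}

Let $m\leq n<m'$, and average \eqref{coupling} over an interval of length $L_n$. We use \eqref{diff} with $n+1$ in place of $n$. By Lemma \ref{relay}, the fields $h^m,\dots,h^n$ and the error $h^{n+1}-D[b^{n+1}]$ contribute at most $2N\eta$ in total. The remaining part of each field is bounded by $10J_{n+1}$. As $2N\eta+20J_{n+1}\leq\alpha J_n$, we obtain
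\[
u_n(t)\leq\int_0^t\bigl(Mu_n+Ku_{n+1}+\alpha\bigr)ds .
\]
For the last level the same argument gives $u_{m'}(t)\leq\int_0^t(Mu_{m'}+21)\,ds$. By Gronwall's inequality, the functions $v_n(t)=e^{-Mt}u_n(t)$ satisfy $v_{m'}(t)\leq21t$ and $v_n(t)\leq\int_0^t(Kv_{n+1}+\alpha)\,ds$. After $N-1$ iterations,
\[
u_m(t)\leq e^{Mt}\Bigl(\alpha te^{Kt}+21\frac{(Kt)^N}{N!}\Bigr).
\]
By \eqref{N}, we conclude that $Ku_m\leq\kappa/2$ on $[0,k]$.

Finally, let $p(t)=\sup_xp_x(t)$. We use \eqref{coupling} at a single site, and \eqref{diff} with $n=m$. For $t\leq k$ this gives
\[
p(t)\leq\int_0^t\bigl(Mp+Ku_m+2\eta+20J_m\bigr)ds\leq\int_0^t(Mp+\kappa)\,ds .
\]
Hence $p(k)\leq\kappa ke^{Mk}\leq1/k$.
\end{proof}

\begin{proof}[Proof of item a) of Theorem \ref{main}]
By \eqref{tail}, Lemma \ref{stable} applies for every $k$ to any two processes driven by $h^\Phi$ from the same configuration. So they coincide almost surely.

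The lemma also applies to the finite range processes driven by $h^{\Psi_j}$ and $h^{\Psi_{j'}}$, whenever $j,j'>k$. Therefore, along a subsequence, the trajectory of each spin on each bounded time interval is almost surely eventually independent of $j$. The fields $h^{\Psi_j}$ converge uniformly to the continuous field $h^\Phi$, and almost surely no mark equals the limiting value of $\tanh\beta h^\Phi_x$. So the limit process is driven by $h^\Phi$.

The bound in Lemma \ref{stable} does not depend on the initial configuration. Hence $P_t^{\Psi_j}\varphi\to P^\Phi_t\varphi$ uniformly on $\Omega$ and on bounded time intervals, first for local $\varphi$ and then for continuous $\varphi$. Thus $(P^\Phi_t)$ is a Feller semigroup. For local $\varphi$, passing to the limit in $P_t^{\Psi_j}\varphi-\varphi=\int_0^tP_s^{\Psi_j}\LL^{\Psi_j}\varphi\,ds$ identifies its generator.
\end{proof}

\begin{proof}[Proof of Lemma \ref{HS}]
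The argument is standard (see \cite{HS89,Mar}). Let $R\geq1$ bound the range of $\Psi$. The constants below depend on $\Psi$, but not on $\beta\in(0,1]$. We consider Gibbs measures on finite intervals with arbitrary boundary conditions, and denote their heat-bath Dirichlet forms by $\mathcal E$.

Each pattern on at most $R$ consecutive sites has conditional probability at least $c>0$, given any set of other spins. If two boundary conditions differ on one side only, reveal the spins in groups of $R$ from that side, until a whole group agrees. This couples the two measures with at most $R/c$ expected disagreements.

Now consider the dynamics which resamples each block of length $\ell_0\geq2R^2/c+1$, intersected with the interval, at rate one. A single disagreement is removed at rate $\ell_0$, and it influences at most $2R$ other blocks. So this dynamics contracts the Wasserstein distance of the Hamming metric at rate at least one, and its spectral gap is at least one. The variance inside a block is bounded by a constant times the Dirichlet form of that block. Hence $\operatorname{Var}(u)\leq C\mathcal E(u)$ on every interval.

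Let $s(\ell)$ be the best constant in $\operatorname{Ent}(u^2)\leq s(\ell)\mathcal E(u)$ for intervals of length at most $\ell$. Given the $R$ central spins, the two sides are independent. Let $w\geq0$ be the square root of the conditional mean of $u^2$ given these spins. Tensorization gives
\[
\operatorname{Ent}(u^2)\leq s(\ell/2)\,\mathcal E(u)+\operatorname{Ent}(w^2).
\]
The function $w$ lives on a finite probability space whose atoms have mass at least $c$. So $\operatorname{Ent}(w^2)\leq C\operatorname{Var}(w)\leq C\operatorname{Var}(u)$. Thus $s(\ell)\leq s(\ell/2)+C$, and $s(\ell)\leq C\log(\ell+1)$.

Apply this on $[-t^2,t^2]$ with plus boundary condition, for $t\geq2$. The initial relative entropy is at most $Ct^2$. By entropy decay and Pinsker's inequality, the law at time $t$ is within $Ct\,e^{-t/(C\log t)}$ of equilibrium in total variation. By the bound on the speed of propagation, this finite volume dynamics approximates $P_t\varphi$ within $C_\varphi e^{vt-t^2}$. Hence the oscillation of $P_t\varphi$ is at most $C_\varphi e^{-\sqrt t}$. Gibbs measures are stationary, so this proves uniqueness and the first estimate. In view of \eqref{speed}, we may take $B_\varphi(x,t)=C_\varphi\min\{e^{-\sqrt t},e^{vt-|x|}\}$.
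\end{proof}

\end{document}
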